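\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsfonts,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\E}{\mathbf{E}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Characteristic polynomials of non-Hermitian random band matrices in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study correlation functions of all orders of the characteristic polynomials of Gaussian non-Hermitian random band matrices with bandwidth $W$ on the $d$-dimensional torus of side $L$. We prove that near every point of the bulk they have the Ginibre limit if $W\gg\log L$ for $d=2$, and if $W\gg(\log L)^{1/d}$ for $d\ge3$. At the centre of the spectrum we find the exact threshold: for $d=2$ the transition from the Ginibre to the factorized behavior occurs at $W\sim\sqrt{\log L}$, while for $d\ge3$ the Ginibre limit holds however slowly $W$ grows. The main tool is a variance inequality for a non-convex matrix spin system, in which the Hessian is replaced by the mixed derivative along left and right rotations.
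\end{abstract}

\section{Introduction}\label{s:1}

Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$ be the discrete torus of even side $L\ge4$, and let $N=L^d$. This paper concerns the non-Hermitian random band matrix (RBM) $H=(H_{xy})_{x,y\in\Lambda}$ with independent centred circular complex Gaussian entries such that
\begin{equation}\label{J}
\E_H|H_{xy}|^2=J_{xy},\qquad J=(1-W^2\Delta)^{-1}.
\end{equation}
Here $\Delta$ is the nearest neighbour Laplacian on $\Lambda$. The variances decay exponentially on the scale $W$, the \emph{bandwidth}, so a row of $H$ has effectively $\min\{W^d,N\}$ entries.

Hermitian RBM are expected to follow the dimension dependence of the Anderson model: the localization length should be of order $W^2$ for $d=1$ \cite{FM}, exponential in $W^2$ for $d=2$, and infinite for $d\ge3$ and large $W$ (see \cite{Sp}). In other words, mean-field behavior is expected when $W^2\gg G_d(L)$, where
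\begin{equation}\label{G}
G_1(L)=L,\qquad G_2(L)=\log L,\qquad G_d(L)=1\quad(d\ge3).
\end{equation}
Delocalization for $d\ge2$ and $W\ge L^{\varepsilon}$ is proved in \cite{2d,3d}. For the non-Hermitian RBM in dimension one, we refer to \cite{Han1} for the circular law, and to \cite{Han2} for the transition in the local eigenvalue statistics of a Gaussian block model.

Our object is the correlation function of the characteristic polynomials
\begin{equation}\label{Theta}
\Theta(\hat z,\hat w)=\E_H\prod_{s=1}^k\det(z_s-H)\,\overline{\det(w_s-H)},
\end{equation}
where $\hat z=\mathrm{diag}\{z_s\}$ and $\hat w=\mathrm{diag}\{w_s\}$. We take
\begin{equation}\label{scale}
\hat z=z+\zeta/\sqrt N,\qquad \hat w=z+\omega/\sqrt N,\qquad |z|<1,
\end{equation}
with complex diagonal $k\times k$ matrices $\zeta,\omega$ in a bounded set. When all $2k$ points equal $z$, (\ref{Theta}) is a polynomial in $t=|z|^2$. We denote it by $\theta(t)$ and put $m=m(t)=\theta'(t)/(kN\theta(t))$.

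The asymptotics of (\ref{Theta}) were found in \cite{AV} for the Ginibre ensemble and in \cite{Af} for matrices with iid entries. For Hermitian one-dimensional RBM the corresponding quantity has a crossover at $W\sim\sqrt N$ \cite{TSh,SS17}. The non-Hermitian model (\ref{J}) was studied by M.~Shcherbina and T.~Shcherbina \cite{SS25} for $d=1$ with Neumann boundary conditions, $k=2$, and $\zeta=\omega=\mathrm{diag}\{\zeta_1,-\zeta_1\}$. They obtained the Ginibre limit for $W^2\gg N\log^2N$, $W\le N^{1-\varepsilon}$, and the factorized limit $\Theta(\hat z,\hat z)/\theta(|z|^2)\to1$ for $W>N^\varepsilon$, $W^2\ll N/\log N$. In \cite{SS26} they treated the critical case $W\sim\sqrt N$. Both papers analyse a transfer operator, a tool specific to $d=1$, and we know of no earlier result on the asymptotics of (\ref{Theta}) for $d\ge2$.

Our main theorem extends the Ginibre regime of \cite{SS25} to all dimensions and all orders. For $d\ge2$ it allows a logarithmic bandwidth.

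\begin{theorem}\label{t:bulk}
Fix $d,k\ge1$ and $|z|<1$. Let $L\to\infty$, and assume that
\begin{equation}\label{hyp}
W^2\gg L\log L\quad(d=1),\qquad W\gg\log L\quad(d=2),\qquad W^d\gg\log L\quad(d\ge3).
\end{equation}
Then $m\to1$ and, uniformly for bounded $\zeta,\omega$,
\begin{equation}\label{lim1}
\tilde\Theta(\zeta,\omega):=e^{-m\sqrt N(\bar z\Tr\zeta+z\Tr\bar\omega)}\,
\frac{\Theta(\hat z,\hat w)}{\theta(|z|^2)}\longrightarrow\int_{U(k)}e^{\Tr\zeta U\bar\omega U^*}dU,
\end{equation}
where $dU$ is the Haar probability measure. Moreover,
\begin{equation}\label{lim2}
\frac{\Theta(\hat z,\hat z)}{\prod_{s}\theta(|z_s|^2)^{1/k}}\longrightarrow
\Big(\prod_{j=1}^{k-1}j!\Big)\frac{\det\big(e^{\zeta_i\bar\zeta_j-|\zeta_i|^2/2-|\zeta_j|^2/2}\big)_{i,j=1}^k}{\prod_{i<j}|\zeta_i-\zeta_j|^2}.
\end{equation}
\end{theorem}

The right-hand side of (\ref{lim2}), extended by continuity to coinciding points, is the Ginibre limit. For $k=2$ and $\zeta_2=-\zeta_1$ it equals $(1-e^{-4|\zeta_1|^2})/4|\zeta_1|^2$, as in \cite[Theorem 1.1]{SS25}. At the centre of the spectrum we can locate the transition exactly.

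\begin{theorem}\label{t:centre}
Fix $d\ge1$ and $k\ge2$. Let $z=0$ and $L,W\to\infty$.

(i) Relation (\ref{lim2}) holds for all $\zeta$ if and only if $W^2\gg G_d(L)$. In this case (\ref{lim1}) holds as well.

(ii) If $W^2\ll G_d(L)$, then $\Theta(\hat z,\hat w)/\theta(0)\to\exp\{k^{-1}\Tr\zeta\,\Tr\bar\omega\}$ uniformly for bounded $\zeta,\omega$.
\end{theorem}

We expect the threshold $W^2\sim G_d(L)$ at every point of the bulk, but we do not prove this. For $z\ne0$, condition (\ref{hyp}) on $W$ exceeds it by the factor $(\log L)^{1/2}$ if $d\le2$ and $(\log L)^{1/d}$ if $d\ge3$, and we say nothing about the factorized regime. The extra logarithm is needed only in Lemma \ref{l:good}.

The proof starts from the representation of $\Theta$ used in \cite{SS25}. We regard it as the partition function of a ferromagnet whose spins $Q_x$ are $k\times k$ matrices; for the analogy between RBM and spin systems see \cite{Sp}. The infrared bound of \cite{FSS} gives long-range order when $W^2\gg G_d(L)$. This suffices at $z=0$, where the shift (\ref{scale}) changes the action by $O(N^{-1})$ per site. For $z\ne0$ the change is $O(N^{-1/2})$ per site. One then needs a central limit theorem for an energy-like observable in a massless phase, and long-range order does not provide it.

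The action is not convex even near its minima, so the Brascamp--Lieb inequality does not apply. However, the left and right rotations $\cL_aQ_x=a_xQ_x$ and $\cR_aQ_x=Q_xa_x$, where $a_x^*=-a_x$, commute. The mixed derivative of the action along them is
\begin{equation}\label{idea}
-2W^2\sum_{\{x,y\}}\Re\Tr\big((a_x-a_y)Q_x(a_x-a_y)Q_y^*\big),
\end{equation}
where the sum is over the edges of $\Lambda$. It contains only the gradient of $a$, and it is nonnegative when all $Q_x$ are close to the same multiple of the identity. Lemma \ref{l:BL} shows that such a mixed derivative can play the role of the Hessian. Its proof adapts the $L^2$ method of \cite{HS}, with a boundary term as in \cite{KM}; we have not seen the pairing of left and right rotations used in this way. We apply the lemma after one block spin step, in the spirit of \cite{Bal,GOVW}.

Section \ref{s:2} contains the integral representation. In Section \ref{s:3} we prove concentration bounds for the field $Q$ and for its block spins. Section \ref{s:4} is devoted to the variance estimate, and the theorems are proved in Section \ref{s:5}. Some lattice estimates are postponed to the Appendix.

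For $k\times k$ matrices we write $(X,Y)=\Re\Tr XY^*$ and $|X|^2=(X,X)$. For fields on $\Lambda$ we write $\la X,Y\ra=\sum_x(X_x,Y_x)$ and $\|X\|^2=\la X,X\ra$. Gradients and Hessians refer to these real scalar products. The constants $C,c>0$ do not depend on $L$ and $W$.

\section{Integral representation}\label{s:2}

The following is Proposition 2.1 of \cite{SS25} for general $k$ and $d$.

\begin{proposition}\label{p:IR}
Let $\gamma_J$ be the Gaussian probability measure proportional to $e^{-\la Q,J^{-1}Q\ra}dQ$ on fields of complex $k\times k$ matrices. Then
\begin{equation}\label{IR}
\Theta(\hat z,\hat w)=\int\prod_{x\in\Lambda}\det\begin{pmatrix}\hat z&-Q_x\\Q_x^*&\hat w^*\end{pmatrix}d\gamma_J(Q).
\end{equation}
\end{proposition}

\begin{proof}
Write $\det(z_s-H)$ and $\det(\bar w_r-H^*)$ as Gaussian integrals over Grassmann variables $\psi_{xs}$ and $\chi_{xr}$. Averaging over $H$ produces the factor
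\[
\exp\Big\{-\sum_{x,y,s,r}J_{xy}(\bar\psi_{xs}\chi_{xr})(\bar\chi_{yr}\psi_{ys})\Big\}
=\int\exp\Big\{\sum_x(\bar\chi_xQ_x^*\psi_x-\bar\psi_xQ_x\chi_x)\Big\}d\gamma_J(Q).
\]
The Grassmann integral now factorizes over $x$ and gives (\ref{IR}).
\end{proof}

Since $e^{i\phi}H$ has the same law as $H$, we may assume $z\ge0$. Put
\[
t=z^2,\quad u=\sqrt{1-t},\quad A=-W^2\Delta,\quad S=t+QQ^*,\quad\tilde S=t+Q^*Q.
\]
From now on $\E$ is the expectation with respect to the probability measure
\begin{equation}\label{mu}
d\mu\propto\prod_x\det S_x\,d\gamma_J\propto\exp\Big\{-\la Q,AQ\ra-\sum_xV(Q_x)\Big\}dQ,\qquad V=\Tr(S-1-\log S).
\end{equation}
This measure is invariant under translations, under $Q\to Q^*$, and under $Q_x\to U_1Q_xU_2$ with constant unitary $U_1,U_2$. By (\ref{IR}), $\theta(t)=\int\prod_x\det S_x\,d\gamma_J$. Hence
\begin{equation}\label{theta'}
\E S_x^{-1}=\E\tilde S_x^{-1}=mI,\qquad(\log\theta)''=\Var\Big(\sum_x\Tr S_x^{-1}\Big)-N\,\E\Tr S_0^{-2},
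\end{equation}
the second formula being for $t>0$.

The potential $V$ vanishes exactly on $\cO=u\,U(k)$. Passing to singular values, one sees that uniformly for $t$ in compact subsets of $[0,1)$
\begin{equation}\label{V}
V(Q)\ge c\,\dist(Q,\cO)^2,\qquad|Q|^2\le C(1+V(Q)).
\end{equation}
Also $\nabla V(u)=0$, and $V''(u)$ is $4u^2$ times the projection onto Hermitian matrices. For $z>0$ set
\begin{equation}\label{cG}
\mathcal G=\begin{pmatrix}z&-Q\\Q^*&z\end{pmatrix}^{-1}=\begin{pmatrix}zS^{-1}&\Gamma^*\\-\Gamma&z\tilde S^{-1}\end{pmatrix},\qquad\Gamma=\Gamma(Q)=Q^*S^{-1}.
\end{equation}
The operator norm of $\mathcal G$ is at most $1/z$. Therefore $S^{-1}$, $\Gamma$ and $V''$ are bounded in $Q$, together with all their derivatives.

\section{Concentration of the field $Q$}\label{s:3}

Let $A^{-1}$ be the inverse of $A$ on functions with zero mean, extended by zero on constants. The eigenvalues of $A$ are $A(p)\asymp W^2|p|^2$, where $p\in(2\pi/L)\mathbb Z^d\cap(-\pi,\pi]^d$. Thus, as $L,W\to\infty$,
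\[
g:=(A^{-1})_{00}\le CG_d(L)/W^2,\qquad J_{00}\to0.
\]
The measure (\ref{mu}) is a nearest neighbour ferromagnet on an even torus, so it is reflection positive. We use two standard consequences. The first is Gaussian domination \cite{FSS}: for every matrix field $h$ with $\sum_xh_x=0$,
\begin{equation}\label{GD}
\E e^{2\la h,Q\ra}\le e^{\la h,A^{-1}h\ra}.
\end{equation}
The second is the chessboard estimate \cite{FILS}: for $f\ge0$ and $\Lambda'\subset\Lambda$,
\begin{equation}\label{CB}
\E\prod_{x\in\Lambda'}f(Q_x)\le\Big(\E\prod_{x\in\Lambda}f(Q_x)\Big)^{|\Lambda'|/N}.
\end{equation}

\begin{lemma}\label{l:site}
Let $L,W\to\infty$. Uniformly for $t$ in compact subsets of $[0,1)$ and for $\Lambda'\subset\Lambda$,
\begin{equation}\label{site}
\E\prod_{x\in\Lambda'}e^{V(Q_x)/2}\le e^{o(1)|\Lambda'|},\qquad\E|S_x^{-1}-1|\to0.
\end{equation}
In particular, $m\to1$ and $\E V(Q_x)^p\to0$ for every $p\ge1$.

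If in addition $g\to0$, let $U$ be the unitary polar factor of $\bar Q=N^{-1}\sum_xQ_x$. Then $U$ is Haar distributed, and $\E|Q_x-uU|^p\to0$ for every $p\ge1$.
\end{lemma}

\begin{proof}
By the Cauchy--Binet formula, $\det S$ is a sum of squared moduli of polynomials in the entries of $Q$. So $\log\det S$ is plurisubharmonic. Its mean at $Q=u+q_x$, with $q$ distributed according to $\gamma_J$, is therefore at least its value at $Q=u$, which is $0$. Since $V(u+q)-|q|^2=2u\Re\Tr q-\log\det S$, Jensen's inequality gives
\[
\int e^{-\la Q,AQ\ra-\sum_xV(Q_x)}dQ\ge\big(\pi^{-N}\det(A+1)\big)^{-k^2}.
\]
Put $\vartheta=J_{00}^{1/2}$ and $M_f=\sup_Qf(Q)e^{-V(Q)+\vartheta|Q|^2}$. The same integral with the factor $\prod_xf(Q_x)$ inserted is at most $M_f^N(\pi^{-N}\det(A+\vartheta))^{-k^2}$. Moreover,
\[
\log\det(A+1)-\log\det(A+\vartheta)\le\Tr(A+\vartheta)^{-1}\le NJ_{00}/\vartheta=N\vartheta.
\]
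Hence (\ref{CB}) yields
\begin{equation}\label{Mf}
\E\prod_{x\in\Lambda'}f(Q_x)\le(e^{k^2\vartheta}M_f)^{|\Lambda'|}.
\end{equation}
For $f=e^{V/2}$ we have $M_f\le e^{C\vartheta}$ by (\ref{V}). This proves the first bound in (\ref{site}). It also gives $\E V^p\le C_p(\E e^{V/2}-1)\to0$.

Next take $f=1+\lambda\Tr S^{-1}$. Given $\varepsilon>0$, choose $v>0$ such that $\Tr S^{-1}\le k+\varepsilon$ on $\{V\le v\}$. On this set $fe^{-V+\vartheta|Q|^2}\le(1+\lambda(k+\varepsilon))e^{C\vartheta}$. Everywhere we have
\[
\Tr S^{-1}e^{-V+\vartheta|Q|^2}\le\Tr S^{-1}\det S\;e^{k-(1-\vartheta)\Tr S}\le C.
\]
So on $\{V>v\}$ we get $fe^{-V+\vartheta|Q|^2}\le e^{-v/2+C\vartheta}+C\lambda$, which is less than $1$ for a small fixed $\lambda$ and large $L,W$. Now (\ref{Mf}) gives $\limsup\E\Tr S_x^{-1}\le k$. Since $S_x^{-1}\ge0$ and $S_x^{-1}\to1$ in probability, the convergence holds in $L^1$.

Finally, (\ref{GD}) gives $\E|Q_x-\bar Q|^p\le C_pg^{p/2}$, and
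\[
|\bar Q-uU|=\dist(\bar Q,\cO)\le|Q_x-\bar Q|+CV(Q_x)^{1/2}.
\]
The law of $U$ is Haar by the invariance of $\mu$.
\end{proof}

In the rest of this section and in Section \ref{s:4} we assume (\ref{hyp}), which implies $W\to\infty$ and $g\to0$. We let $t$ vary in a compact subset of $(0,1)$, and all estimates are uniform in $t$.

Fix $K\ge1$ which bounds the operator norm of $V''$, and put $\kappa=2K$. For a large constant $M$ let $\ell=\min\{L,\lfloor W/M\rfloor\}$, and partition $\Lambda$ into rectangular blocks $b$ with sides between $\ell$ and $2\ell$. Let $P$ be the operator of averaging over the blocks, and let $B=A+\kappa P$. We fix $M$ so that the next lemma, proved in the Appendix, applies.

\begin{lemma}\label{l:lattice}
If $M$ is large enough, then
\begin{equation}\label{B}
\kappa(1-P)\le A/2,\qquad B\ge A/2+\kappa,\qquad\|B^{-1}\|_{\ell^\infty\to\ell^\infty}\le2/\kappa.
\end{equation}
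Moreover, for $f_b=|b|^{-1}\mathbf 1_b-N^{-1}$ we have $\max_b\la f_b,A^{-1}f_b\ra+\ell^{-d}=o(1/\log N)$.
\end{lemma}

We introduce block spins $Y=(Y_b)$, identified with block-constant fields. The joint density of $(Q,Y)$ is proportional to $e^{-\cH}$, where
\begin{equation}\label{cH}
\cH(Q,Y)=\la Q,AQ\ra+\sum_xV(Q_x)+\kappa\|PQ-Y\|^2.
\end{equation}
Thus $Q$ has law $\mu$, and $Y-PQ$ is an independent Gaussian noise whose entries have variance $1/(\kappa|b|)$. Fix a block $o$ and write $Y_o=(Y_oY_o^*)^{1/2}U_o$ with $U_o$ unitary.

\begin{lemma}\label{l:good}
For every fixed $\delta>0$ and large $L$, we have $\max_b|Y_bU_o^*-u|\le\delta/2$ with probability at least $1-N^{-4}$.
\end{lemma}

\begin{proof}
Since $|Y_bU_o^*-u|\le|Y_b-Y_o|+\dist(Y_o,\cO)$, it suffices to have $\max_b|Y_b-\bar Q|\le\delta/8$ and $\dist(\bar Q,\cO)\le\delta/8$. By (\ref{GD}) and Lemma \ref{l:lattice}, the entries of $Y_b-\bar Q$ are sub-Gaussian with variance parameter $o(1/\log N)$. A union bound over $b$ shows that the first condition fails with probability $O(N^{-5})$.

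For the second condition we use
\[
N\dist(\bar Q,\cO)^2\le2\|Q-\bar Q\|^2+C\sum_xV(Q_x).
\]
By (\ref{site}), the last term exceeds $\delta^2N/128$ with probability at most $e^{-cN}$. Take $\lambda=\min_{p\ne0}A(p)/2$, and average (\ref{GD}) over a Gaussian $h$ with zero spatial mean and variance $\lambda/2$ in each real direction. We get
\[
\E e^{\lambda\|Q-\bar Q\|^2}\le\prod_{p\ne0}(1-\lambda/A(p))^{-k^2}\le e^{2k^2\lambda Ng}.
\]
Since $g\to0$ and $\lambda N\ge cW^2L^{d-2}\gg\log N$, the bound $\|Q-\bar Q\|^2\le\delta^2N/256$ also fails with probability $O(N^{-5})$.
\end{proof}

\section{Analysis of the effective action}\label{s:4}

Let $\Phi(Q)=S-2+S^{-1}$, and let $F_x$ be the Hermitian part of the matrix
\begin{equation}\label{F}
\Phi(Q_x)+((1-J)Q)_x\Gamma(Q_x)=Q_xQ_x^*-(JQ)_x\Gamma(Q_x)+u^2(S_x^{-1}-1).
\end{equation}
In Section \ref{s:5} this observable will be the remainder in a Ward identity. The goal of this section is the following estimate.

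\begin{proposition}\label{p:var}
Under (\ref{hyp}), $\E\big|\sum_x(F_x-\E F_x)\big|^2=o(N)$ uniformly for $t$ in compact subsets of $(0,1)$.
\end{proposition}

We begin with an abstract inequality. For vector fields $\cL_1,\dots,\cL_n$ on $\mathbb R^n$ and $\xi\in\mathbb R^n$ write $\cL_\xi=\sum_i\xi_i\cL_i$, and similarly for fields $\cR_i$. In second derivatives and commutators $\xi$ is held constant, so $\cR_\xi\cL_\xi=\sum_{i,j}\xi_i\xi_j\cR_j\cL_i$.

\begin{lemma}\label{l:BL}
Let $\Omega=\{\Psi<1\}\subset\mathbb R^n$ be bounded and connected, with $\Psi$ smooth and $\nabla\Psi\ne0$ on $\partial\Omega$. Let $\nu\propto e^{-\cE}dy$ be a probability measure on $\Omega$, with $\cE\in C^\infty(\bar\Omega)$. Let $\cL_i,\cR_i$ be smooth vector fields such that each $\mathrm{div}\,\cL_i$ is constant. Assume that for some $u,c_0>0$, some norm $\|\cdot\|_E$ and all $\xi$, we have on $\bar\Omega$

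(a) $|\cL_\xi-u\xi|\le u|\xi|/10$ and $|\cR_\xi-u\xi|\le u|\xi|/10$;

(b) $\cL_\xi\Psi=\cR_\xi\Psi$ and $\cR_\xi\cL_\xi\Psi\ge0$;

(c) $\cR_\xi\cL_\xi\cE-u^{-2}\sum_i|[\cL_i,\cR_\xi]|^2\ge c_0\|\xi\|_E^2$.

\noindent Then for $\varphi\in C^\infty(\bar\Omega)$
\[
\Var_\nu\varphi\le c_0^{-1}\,\nu\big(\|\cL\varphi\|_*^2\big)^{1/2}\,\nu\big(\|\cR\varphi\|_*^2\big)^{1/2},
\]
where $\|\cL\varphi\|_*=\sup_\xi|\cL_\xi\varphi|/\|\xi\|_E$, and similarly for $\cR$.
\end{lemma}

\begin{proof}
For a vector field $v$ put $D^*v=v\cE-\mathrm{div}\,v$. Let $\mathsf L$ and $\mathsf R$ be the matrices with columns $\cL_i$ and $\cR_i$. By (a), the conormal problem
\[
D^*(\mathsf L\nabla f)=\varphi-\nu(\varphi)\quad\text{in }\Omega,\qquad\nabla\Psi\cdot\mathsf L\nabla f=0\quad\text{on }\partial\Omega
\]
is uniformly elliptic. By the Lax--Milgram theorem and elliptic regularity, it has a solution $f\in C^\infty(\bar\Omega)$. Put $\xi=\nabla f$, $v=\cL_\xi$ and $w=\cR_\xi$. By (b), both $v$ and $w$ are tangent to $\partial\Omega$. Integration by parts gives
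\begin{equation}\label{BL1}
\Var_\nu\varphi=\nu(\cL_\xi\varphi)\le\nu(\|\xi\|_E^2)^{1/2}\nu(\|\cL\varphi\|_*^2)^{1/2}.
\end{equation}

Apply $w$ to the equation $\sum_i(\xi_iD^*\cL_i-\cL_i\xi_i)=\varphi-\nu(\varphi)$. With $\tilde v=\sum_i(w\xi_i)\cL_i$ we obtain
\begin{equation}\label{BL2}
\cR_\xi\varphi=\cR_\xi\cL_\xi\cE+D^*\tilde v+\sum_{i,j}(\cL_i\xi_j)(\cR_j\xi_i)+\sum_{i,j}\xi_j[\cL_i,\cR_j]\xi_i.
\end{equation}
On $\partial\Omega$ we have $v\Psi=0$, and hence $0=w(v\Psi)=\tilde v\Psi+\cR_\xi\cL_\xi\Psi$. So $\tilde v\Psi\le0$ there by (b), and the divergence theorem gives $\nu(D^*\tilde v)\ge0$.

Let $\mathsf h$ be the Hessian of $f$, and $|\mathsf h|$ its Hilbert--Schmidt norm. As $\mathsf h$ is symmetric, (a) shows that the third term in (\ref{BL2}) is $\Tr(\mathsf h\mathsf L\mathsf h\mathsf R)\ge\frac34u^2|\mathsf h|^2$. The fourth term is at least $-\frac14u^2|\mathsf h|^2-u^{-2}\sum_i|[\cL_i,\cR_\xi]|^2$. Integrating (\ref{BL2}) and using (c), we find
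\[
c_0\nu(\|\xi\|_E^2)\le\nu(\cR_\xi\varphi)\le\nu(\|\xi\|_E^2)^{1/2}\nu(\|\cR\varphi\|_*^2)^{1/2}.
\]
Together with (\ref{BL1}) this proves the lemma.
\end{proof}

We apply the lemma on the Euclidean space $\mathbb Y$ of block fields $Y$ with Hermitian $Y_o$, with the norm $(\sum_b|Y_b|^2)^{1/2}$. Fix a small $\delta>0$ and put
\[
\Psi(Y)=\sum_b\big(|Y_b-u|/\delta\big)^{2\lceil\log N\rceil},\qquad\Omega=\{\Psi<1\},\qquad\epsilon=\delta+J_{00}^{1/2}.
\]
The domain $\Omega$ is smooth and convex. It contains $\{\max_b|Y_b-u|\le\delta/2\}$ and is contained in $\{\max_b|Y_b-u|\le\delta\}$. Below, the constants do not depend on $\delta$.

Let $\E_*$ be the expectation for the law of $(QU_o^*,YU_o^*)$ conditioned on $YU_o^*\in\Omega$. Since $\cH$ is invariant under constant right rotations, this law has density proportional to $e^{-\cH(Q,Y)}j(Y_o)\mathbf 1_\Omega(Y)$. Here $j$, the Jacobian of the polar decomposition, is smooth and positive near $u$ and invariant under unitary conjugation. The marginal law of $Y$ is $\nu\propto e^{-\cE}dY$, with the effective action
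\[
\cE=\cE_0-\log j(Y_o),\qquad\cE_0(Y)=-\log\int e^{-\cH(Q,Y)}dQ.
\]
We denote by $\E_Y$ the conditional expectation given $Y$, and set $q=Q-u$, $\eta=\kappa(PQ-Y)$.

\begin{lemma}\label{l:cond}
For $Y\in\bar\Omega$ and smooth $\varphi(Q)$,
\begin{equation}\label{cond}
\Var_Y\varphi\le\E_Y\la\nabla\varphi,J\nabla\varphi\ra\le\E_Y\|\nabla\varphi\|^2,\qquad\max_x\E_Y(|q_x|^2+|\eta_x|^2)\le C\epsilon^2.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{B}), the Hessian of $\cH$ in $Q$ is everywhere at least $2B-K\ge A+1=J^{-1}$. So the first bound is the Brascamp--Lieb inequality \cite{BL}. With $v=\E_Yq$, it gives $\E_Y|q_x-v_x|^2\le CJ_{00}$. The identity $\E_Y\nabla_Q\cH=0$ reads
\[
2Bv=2\kappa(Y-u)-\E_Y\nabla V(u+q).
\]
Since $|\nabla V(u+q_x)|\le K|q_x|$ and $\kappa=2K$, (\ref{B}) implies $\max|v_x|\le2\delta+\frac12\max|v_x|+CJ_{00}^{1/2}$. This proves the bound for $q$, and hence for $\eta=\kappa(Pq-(Y-u))$.
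\end{proof}

Split $\xi\in\mathbb Y$ into anti-Hermitian and Hermitian parts, $\xi=a+\rho$, so that $a_o=0$. Define vector fields on $\mathbb Y$ by
\begin{equation}\label{fields}
\cL_\xi Y_b=a_bY_b+r_b,\qquad\cR_\xi Y_b=Y_ba_b+r_b,\qquad r_b=\rho_bY_b\ \ (b\ne o),\quad r_o=u\rho_o.
\end{equation}
Thus $\cL_\rho=\cR_\rho$, and $\cR_a$ commutes with every $\cL_{\xi'}$. Put
\begin{gather*}
\tilde a=\kappa B^{-1}a,\qquad e=\tilde a-a,\qquad\tilde\rho=\kappa(B+2u^2)^{-1}\rho,\\
\cD(a)=\la\tilde a,A\tilde a\ra+\kappa\|Pe\|^2,\qquad\|\xi\|_E^2=\cD(a)+\|\rho\|^2,
\end{gather*}
where $\|\rho\|^2=\sum_b|b||\rho_b|^2$. This is a norm on $\mathbb Y$, since $\cD(a)=0$ forces $a$ to be constant. By the definition of $\tilde a$ and (\ref{B}),
\begin{equation}\label{harm}
A\tilde a=-\kappa Pe,\qquad\|A\tilde a\|^2+\|e\|^2\le C\cD(a),\qquad\|\tilde\rho\|\le\|\rho\|.
\end{equation}
We lift the fields (\ref{fields}) to the variables $(Q,Y)$ by setting
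\[
\tilde\cL_\xi Q_x=\tilde a_xQ_x+u\tilde\rho_x,\qquad\tilde\cR_\xi Q_x=Q_x\tilde a_x+u\tilde\rho_x.
\]
If $\tilde Z$ is any lift of a field $Z$ on $\mathbb Y$ whose $Q$-component is affine and divergence free, then integration by parts in $Q$ gives
\begin{equation}\label{lift}
Z\cE_0=\E_Y\tilde Z\cH,\qquad Z\,\E_Y\varphi=\E_Y\tilde Z\varphi-\Cov_Y(\varphi,\tilde Z\cH).
\end{equation}

\begin{lemma}\label{l:mixed}
If $\delta$ is small and $L$ is large, then for $Y\in\bar\Omega$
\begin{equation}\label{mixed}
\Var_Y(\tilde\cL_\xi\cH)+\Var_Y(\tilde\cR_\xi\cH)\le C\epsilon^2\|\xi\|_E^2,\qquad\cR_\xi\cL_\xi\cE_0\ge c\|\xi\|_E^2.
\end{equation}
Moreover, the assumptions of Lemma \ref{l:BL} hold with $c_0$ independent of $L,W,\delta$.
\end{lemma}

\begin{proof}
Since $\cR_a$ commutes with $\cL_\rho$,
\begin{equation}\label{split}
\cR_\xi\cL_\xi=\cR_a\cL_a+\cL_\rho(\cL_a+\cR_a)+\cL_\rho^2.
\end{equation}
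We treat the three terms in turn.

\emph{Rotations.} We use that $(\alpha X,X)=0$ for anti-Hermitian $\alpha$, that $V$ is invariant, and that $a$ and $\eta$ are block-constant. This gives
\begin{equation}\label{LH}
\tilde\cL_a\cH=2\la\tilde aQ,AQ\ra+2\la eQ,\eta\ra
=-2W^2\sum_{\{x,y\}}\big((\tilde a_x-\tilde a_y)Q_x,Q_y\big)+2\la eQ,\eta\ra.
\end{equation}
The gradient of (\ref{LH}) in $Q$ is $2([A,\tilde a]Q+\kappa P(eQ)-e\eta)$. By the first identity in (\ref{harm}), we may replace $Q$ by $q$ here. For any field $\phi$,
\[
\la[A,\tilde a]q,\phi\ra=W^2\sum_x\sum_{y\sim x}\big((\tilde a_x-\tilde a_y)q_y,\phi_x-\phi_y\big)-\la(A\tilde a)q,\phi\ra.
\]
Taking the supremum over $\la\phi,(1+A)\phi\ra\le1$, we get
\[
\la[A,\tilde a]q,J[A,\tilde a]q\ra\le C\sum_y|q_y|^2\Big(W^2\sum_{x\sim y}|\tilde a_x-\tilde a_y|^2+|(A\tilde a)_y|^2\Big).
\]
Hence $\Var_Y(\tilde\cL_a\cH)\le C\epsilon^2\cD(a)$ by (\ref{cond}) and (\ref{harm}). The same argument applies to $\tilde\cR_a\cH=2\la Q\tilde a,AQ\ra+2\la Qe,\eta\ra$.

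Now apply $\tilde\cR_a$ to (\ref{LH}). Since $\tilde\cR_a\eta=\kappa P(Qe)+\eta a$, we obtain (cf.\ (\ref{idea}))
\[
\tilde\cR_a\tilde\cL_a\cH=-2W^2\sum_{\{x,y\}}\big((\tilde a_x-\tilde a_y)Q_x(\tilde a_x-\tilde a_y),Q_y\big)+2\kappa\la eQ,P(Qe)\ra+2\la eQe,\eta\ra.
\]
At $Q=u$, $\eta=0$ this expression equals $2u^2\cD(a)$. So (\ref{cond}), (\ref{harm}) and (\ref{lift}) give
\begin{equation}\label{aa}
\cR_a\cL_a\cE_0=(2u^2+O(\epsilon))\cD(a).
\end{equation}

\emph{Cross terms.} We use (\ref{lift}) with the lift of $\cL_\rho$ that does not move $Q$. We have $\cL_\rho\cH=-2\la r,\eta\ra$, whose conditional variance is at most $C\|\rho\|^2$. Also $\cL_\rho\tilde\cL_a\cH=-2\kappa\la eQ,r\ra$ and $\cL_\rho\tilde\cR_a\cH=-2\kappa\la Qe,r\ra$. Here $|r_b-u\rho_b|\le\delta|\rho_b|$, and $\la e,\rho\ra=0$ because $e$ is anti-Hermitian. Therefore
\begin{equation}\label{ar}
|\cL_\rho(\cL_a+\cR_a)\cE_0|\le C\epsilon\|\rho\|\cD(a)^{1/2}.
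\end{equation}

\emph{Hermitian directions.} We have
\[
\tilde\cL_\rho\cH=2u\la\tilde\rho,AQ\ra+u\sum_x(\nabla V(Q_x),\tilde\rho_x)+2\la uP\tilde\rho-r,\eta\ra.
\]
By the choice of $\tilde\rho$, its gradient in $Q$ is $u(V''(Q_x)-V''(u))\tilde\rho_x+2\kappa(u\rho_x-r_x)$. Hence $\Var_Y(\tilde\cL_\rho\cH)\le C\epsilon^2\|\rho\|^2$, which completes the first bound in (\ref{mixed}). Further,
\[
\tilde\cL_\rho^2\cH=2u^2\la\tilde\rho,A\tilde\rho\ra+u^2\sum_x(V''(Q_x)\tilde\rho_x,\tilde\rho_x)+2\kappa\|uP\tilde\rho-r\|^2-2\la\cL_\rho r,\eta\ra.
\]
Using (\ref{lift}) and $\|\rho\|\le\|\tilde\rho\|+\|P\tilde\rho-\rho\|$, we get
\begin{equation}\label{rr}
\cL_\rho^2\cE_0\ge4u^4\|\tilde\rho\|^2+2\kappa u^2\|P\tilde\rho-\rho\|^2-C\epsilon\|\rho\|^2\ge c\|\rho\|^2.
\end{equation}
Relations (\ref{split}) and (\ref{aa})--(\ref{rr}) prove the second bound in (\ref{mixed}).

\emph{Assumptions of Lemma \ref{l:BL}.} The fields (\ref{fields}) are affine, so their divergences are constant. Condition (a) holds for $\delta\le u/20$. With $y=Y_b-u$ we have
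\[
(\cL_\xi-\cR_\xi)|y|^2=2(y,[a_b,y])=0,\qquad\cR_\xi\cL_\xi|y|^2\ge(2u^2-C\delta)|\xi_b|^2.
\]
Since $\Psi$ is a sum of convex increasing functions of the variables $|Y_b-u|^2$, this gives (b). Finally, $[\cL_i,\cR_\xi]=[\cL_i,\cL_\rho]$ is supported on the block $b$ of the coordinate $i$, and its length is $O(|\rho_b|)$. The Jacobian contributes $O(|\rho_o|^2)$ to $\cR_\xi\cL_\xi\cE$. Both corrections in (c) are thus $O(\ell^{-d})\|\rho\|^2$, and (c) follows from (\ref{mixed}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:var}]
For $h:\Lambda\to\mathbb R$ and a Hermitian $\tau$ with $|\tau|=1$, put
\[
F_h=\sum_xh_x(\tau,F_x),\qquad\varphi(Y)=\E_YF_h,\qquad[h]=\|(1-J)h\|+\epsilon\|h\|.
\]
Let
\[
\chi=\sup_{\|h\|=1}\E_*\Big|\sum_xh_x(F_x-\E_*F_x)\Big|^2<\infty.
\]
We will derive an inequality for $\Var_*F_h$ in terms of $\chi$.

The function $\Phi$ has bounded second derivatives, and its first derivative vanishes at $u$. Also $\Gamma(u)=u$ and $(1-J)Q=(1-J)q$. Differentiating the left-hand side of (\ref{F}) and using (\ref{cond}), we get
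\[
\E_Y\|\nabla F_h-u((1-J)h)\tau\|^2\le C\epsilon^2\|h\|^2.
\]
Consequently, by (\ref{cond}) and (\ref{mixed}),
\begin{equation}\label{F1}
\Var_YF_h\le C[h]^2,\qquad|\E_Y\tilde\cL_\rho F_h|+|\Cov_Y(F_h,\tilde\cL_\xi\cH)|+|\Cov_Y(F_h,\tilde\cR_\xi\cH)|\le C[h]\,\|\xi\|_E.
\end{equation}
The derivatives along the rotations are
\begin{align*}
\tilde\cR_aF_h&=\sum_{x,y}h_xJ_{xy}\big(\tau,Q_y(\tilde a_x-\tilde a_y)\Gamma(Q_x)\big),\\
\tilde\cL_aF_h&=\sum_{x,y}h_xJ_{xy}\big(\tau,(\tilde a_x-\tilde a_y)Q_y\Gamma(Q_x)\big)+\sum_xh_x(\tau,[\tilde a_x,F_x]).
\end{align*}
Each term of the double sums vanishes at $Q=u$, because $\tau$ is Hermitian. We have $J_{xy}\ge0$, $\sum_yJ_{xy}=1$ and
\[
\sum_{x,y}J_{xy}|\tilde a_x-\tilde a_y|^2=2\la\tilde a,(1-J)\tilde a\ra\le2\cD(a).
\]
So the conditional expectations of the double sums are $O(\epsilon\|h\|\cD(a)^{1/2})$. By (\ref{lift}) and (\ref{F1}) we conclude that
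\begin{equation}\label{F2}
\|\cR\varphi\|_*\le C[h],\qquad\|\cL\varphi\|_*\le C[h]+I(Y),
\end{equation}
where $I(Y)=\sup_{\cD(a)=1}|\E_Y\sum_xh_x(\tau,[\tilde a_x,F_x])|$.

To estimate $I$, choose a $\cD$-orthonormal basis $\{\psi_i\}$ of the real block-constant functions that vanish on $o$, and put $\tilde\psi_i=\kappa B^{-1}\psi_i$. The law $\E_*$ is invariant under unitary conjugation, so $\E_*F_x$ is a scalar matrix and can be subtracted inside the commutator. Expanding $a$ in the basis $\{\psi_i\}$ and using Jensen's inequality, we obtain
\[
\nu(I^2)\le C\sum_i\E_*\Big|\sum_xh_x\tilde\psi_i(x)(F_x-\E_*F_x)\Big|^2\le C\chi\sum_xh_x^2\sum_i\tilde\psi_i(x)^2.
\]
The last sum over $i$ equals $\sup_\psi\tilde\psi(x)^2/\cD(\psi)$. This is bounded by a constant, because
\[
|\tilde\psi(x)-\tilde\psi(y)|^2\le4g\la\tilde\psi,A\tilde\psi\ra\le4g\,\cD(\psi),\qquad\kappa|o|\,(P\tilde\psi)_o^2\le\cD(\psi).
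\]
Thus $\nu(I^2)\le C\chi\|h\|^2$. Now Lemma \ref{l:BL}, (\ref{F1}) and (\ref{F2}) give
\begin{equation}\label{close}
\Var_*F_h=\nu(\Var_YF_h)+\Var_\nu\varphi\le C[h]\big([h]+\sqrt\chi\,\|h\|\big).
\end{equation}
Since $[h]\le2\|h\|$, summing over an orthonormal basis of matrices $\tau$ gives $\chi\le C+C\sqrt\chi$. Hence $\chi\le C$. For $h\equiv1$ we have $[h]=\epsilon\sqrt N$, and (\ref{close}) becomes $\Var_*F_h\le C\epsilon N$.

It remains to remove the conditioning. Let $h\equiv1$. The observable $F_h$ does not change under $Q\to QU_o^*$. By Lemma \ref{l:good}, the event $YU_o^*\notin\Omega$ has probability at most $N^{-4}$. By Lemmas \ref{l:site} and \ref{l:cond}, $\E F_h^4\le CN^4$ and $|\E_*F_h|\le CN$. Therefore
\[
\Var F_h\le\E(F_h-\E_*F_h)^2\le\Var_*F_h+C\le C\epsilon N+C.
\]
So $\limsup N^{-1}\Var F_h\le C\delta$, and $\delta$ is arbitrarily small.
\end{proof}

\section{Proofs of Theorems \ref{t:bulk}, \ref{t:centre}}\label{s:5}

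Let $0<z<1$, and let $U$ be as in Lemma \ref{l:site}. For real diagonal $\zeta,\omega$ put
\[
X=N^{-1/2}\sum_x\Tr\big(\zeta(S_x^{-1}-m)+\omega(\tilde S_x^{-1}-m)\big),\qquad\sigma^2(U)=\Tr(\zeta+U\omega U^*)^2.
\]

\begin{lemma}\label{l:CLT}
Under (\ref{hyp}), $\E X^2-\E\sigma^2(U)\to0$ uniformly for $t$ in compact subsets of $(0,1)$. For fixed $t$, the pair $(X,U)$ converges in law to $(\sigma(U)\mathcal N,U)$, where $\mathcal N$ is a standard Gaussian variable independent of $U$.
\end{lemma}

\begin{proof}
Consider the linear vector field $\mathcal WQ_x=\zeta(JQ)_x+(JQ)_x\omega$, and let
\[
T=\mathcal W\Big(\la Q,J^{-1}Q\ra-\sum_x\log\det S_x\Big)-\mathrm{div}\,\mathcal W.
\]
Integration by parts gives the Ward identity $\E T\varphi=\E\mathcal W\varphi$. In particular, $\E T=0$. Up to a constant, the part of $T$ linear in $\zeta$ is
\[
2\sum_x\big(\zeta,Q_xQ_x^*-(JQ)_x\Gamma(Q_x)\big)=2\sum_x\big(\zeta,F_x-u^2(S_x^{-1}-1)\big)
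\]
by (\ref{F}). The part linear in $\omega$ is obtained from it by $Q\to Q^*$, $\zeta\to\omega$. Since $\E X=0$, Proposition \ref{p:var} shows that
\begin{equation}\label{XT}
X=-\frac{T}{2u^2\sqrt N}+R,\qquad\E R^2\to0.
\end{equation}
At the constant configuration $Q_x=uU$ we have $\mathcal WS_x=2u^2(\zeta+U\omega U^*)$ and $\mathcal W\tilde S_x=2u^2(U^*\zeta U+\omega)$. By Lemma \ref{l:site}, both $Q_x-uU$ and $(JQ)_x-uU$ tend to zero in $L^2$. Hence
\begin{equation}\label{WX}
N^{-1/2}\mathcal WX+2u^2\sigma^2(U)\to0\quad\text{in }L^2.
\end{equation}
The Ward identity with $\varphi=X$ now gives $\E X^2=\E\sigma^2(U)+o(1)(1+(\E X^2)^{1/2})$, which is the first assertion.

Next take $\varphi=f(X)\psi(\bar Q)$, where $f$ and $f'$ are bounded and continuous, and $\psi$ is smooth with compact support. Since $\mathcal W\bar Q=\zeta\bar Q+\bar Q\omega$, the function $\mathcal W\psi(\bar Q)$ is bounded. So (\ref{XT}) and (\ref{WX}) give
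\[
\E\big[(Xf(X)-\sigma^2(U)f'(X))\psi(\bar Q)\big]\to0.
\]
The variables $X$ are bounded in $L^2$, and $\bar Q-uU\to0$. Thus in every subsequential limit the conditional law of $X$ given $U$ satisfies Stein's equation for the centred Gaussian law with variance $\sigma^2(U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bulk} for $z\ne0$]
Apply Lemma \ref{l:CLT} with $\zeta=I$, $\omega=0$. It gives $\Var(\sum_x\Tr S_x^{-1})=N(k+o(1))$. Since also $\E\Tr S_0^{-2}\to k$, (\ref{theta'}) shows that $(\log\theta)''=o(N)$ uniformly in a neighbourhood of $t$. By Taylor's formula and $m\to1$, for bounded complex $\zeta_s$
\begin{equation}\label{denom}
\frac1k\log\frac{\theta(|z_s|^2)}{\theta(t)}=2mz\sqrt N\,\Re\zeta_s+|\zeta_s|^2+o(1).
\end{equation}
H\"older's inequality in (\ref{Theta}) gives $|\Theta(\hat z,\hat w)|\le\prod_s(\theta(|z_s|^2)\theta(|w_s|^2))^{1/2k}$. Hence, for bounded complex $\zeta,\omega$,
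\begin{equation}\label{apriori}
|\tilde\Theta(\zeta,\omega)|\le\exp\{(|\zeta|^2+|\omega|^2)/2+o(1)\}.
\end{equation}
The function $\tilde\Theta$ is entire in $(\zeta,\bar\omega)$. By Vitali's theorem, it suffices to prove (\ref{lim1}) for fixed real $\zeta,\omega$.

Let $D=\mathrm{diag}\{\zeta,\omega\}$. By (\ref{IR}) and (\ref{cG}),
\[
\frac{\Theta(\hat z,\hat w)}{\theta(t)}=\E\prod_x\det(1+N^{-1/2}\mathcal G_xD).
\]
Since $\mathcal G_x$ is bounded, expanding the logarithm gives
\[
\tilde\Theta(\zeta,\omega)=\E e^{zX+\Xi},\qquad\Xi=-\frac1{2N}\sum_x\Tr(\mathcal G_xD)^2+O(N^{-1/2}),
\]
where $\Xi$ is real and bounded by a constant. By Lemma \ref{l:site},
\[
\Xi+\frac t2\Tr(\zeta^2+\omega^2)-u^2\Tr\zeta U\omega U^*\to0\quad\text{in probability}.
\]
Moreover, $\E e^{2zX}\le C\tilde\Theta(2\zeta,2\omega)\le C$ by (\ref{apriori}), so $e^{zX+\Xi}$ is uniformly integrable. Lemma \ref{l:CLT} now yields
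\[
\tilde\Theta(\zeta,\omega)\to\int\exp\Big\{\frac t2\sigma^2(U)-\frac t2\Tr(\zeta^2+\omega^2)+u^2\Tr\zeta U\omega U^*\Big\}dU=\int e^{\Tr\zeta U\omega U^*}dU,
\]
because $t+u^2=1$. This proves (\ref{lim1}). Relation (\ref{lim2}) follows from (\ref{lim1}), (\ref{denom}) and the Harish-Chandra--Itzykson--Zuber formula \cite{IZ}
\[
\int e^{\Tr\zeta U\bar\omega U^*}dU=\Big(\prod_{j=1}^{k-1}j!\Big)\frac{\det(e^{\zeta_i\bar\omega_j})}{\prod_{i<j}(\zeta_i-\zeta_j)(\bar\omega_i-\bar\omega_j)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:centre} and of Theorem \ref{t:bulk} for $z=0$]
Now $t=0$ and $u=1$, and at first we assume only that $L,W\to\infty$. Write $Q_x=S_x^{1/2}U_x$ with $U_x$ unitary. By (\ref{IR}),
\[
\frac{\Theta(\hat z,\hat w)}{\theta(0)}=\E\,\Pi,\qquad\Pi=\prod_x\det\big(1+N^{-1}\zeta S_x^{-1/2}U_x\bar\omega U_x^*S_x^{-1/2}\big).
\]
Fix $\lambda\ge|\zeta||\omega|$. Expand each determinant in traces of exterior powers, and apply the Cauchy--Schwarz inequality to each trace. This gives
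\[
|\Pi|\le\Pi_\lambda:=\prod_x\det(1+\lambda S_x^{-1}/N).
\]
By Lemma \ref{l:site}, $N^{-1}\sum_x|S_x^{-1}-1|\to0$ in probability. In particular, $\max_x|S_x^{-1}|/N\to0$ and $\Pi_\lambda\to e^{k\lambda}$ in probability. The same lemma gives
\[
\E\Pi_\lambda=\frac{\theta(\lambda/N)}{\theta(0)}=\exp\Big\{kN\int_0^{\lambda/N}m(t)dt\Big\}\to e^{k\lambda}.
\]
Hence $\Pi_\lambda$ is uniformly integrable. It follows that, uniformly for bounded $\zeta,\omega$,
\begin{equation}\label{M}
\frac{\Theta(\hat z,\hat w)}{\theta(0)}=\E e^{\Tr\zeta\mathcal M(\bar\omega)}+o(1),\qquad\mathcal M(\bar\omega)=\frac1N\sum_xU_x\bar\omega U_x^*.
\end{equation}
The denominator in (\ref{lim2}) equals $\theta(0)(e^{|\zeta|^2}+o(1))$.

If $W^2\gg G_d(L)$, then $g\to0$, and $\E|U_x-U|\to0$ by Lemma \ref{l:site}. So (\ref{M}) gives (\ref{lim1}) and (\ref{lim2}) for every $k\ge1$. This completes the proof of Theorem \ref{t:bulk}, and of Theorem \ref{t:centre} for $d\ge3$.

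For $d\le2$ and $k\ge2$ we use Mermin's argument \cite{Mer}. Let $O_x$ be the orthogonal map $\alpha\mapsto U_x\alpha U_x^*$ of the space $\mathfrak{su}(k)$, which has dimension $n=k^2-1$. Put $\mathcal M^\circ=N^{-1}\sum_xO_x$ and $c_x=\E\Tr O_xO_0^T$. Then $\E|\mathcal M^\circ|^2=N^{-1}\sum_xc_x$, where $|\cdot|$ is the Hilbert--Schmidt norm. Fix $\varepsilon>0$ and set
\[
\phi_y=\min\Big\{1,\frac{|y|}{\varepsilon L}\Big\}\quad(d=1),\qquad\phi_y=\min\Big\{1,\frac{\log(1+|y|)}{\log(1+\varepsilon L)}\Big\}\quad(d=2),
\]
where $|y|$ is the distance from $y$ to $0$. Then $\la\phi,A\phi\ra\le C_\varepsilon W^2/G_d(L)$.

For a unit vector $\alpha\in\mathfrak{su}(k)$, let $\mathcal V$ be the generator of the flow $Q_y\to e^{s\phi_y\alpha}Q_y$, and let $T=\mathcal V\la Q,AQ\ra$. The flow preserves $V$ and the Lebesgue measure, so $\E Tf=\E\mathcal Vf$. In particular,
\[
\E T^2=\E\mathcal VT\le CW^2\sum_{\{x,y\}}(\phi_x-\phi_y)^2\,\E|Q_x||Q_y|\le C\la\phi,A\phi\ra.
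\]
For $|x|\ge\varepsilon L$ take $f=\Tr(\mathrm{ad}_\alpha(O_xO_0^T-1))$. Then $\mathcal Vf=\Tr(\mathrm{ad}_\alpha^2O_xO_0^T)$ and $\E f^2\le C(n-c_x)$. The sum of $\mathrm{ad}_\alpha^2$ over an orthonormal basis of $\mathfrak{su}(k)$ is $-2k$. Hence the Cauchy--Schwarz inequality gives
\begin{equation}\label{MW}
c_x^2\le C_\varepsilon\frac{W^2}{G_d(L)}(n-c_x),\qquad|x|\ge\varepsilon L.
\end{equation}

If $W^2\ll G_d(L)$, then (\ref{MW}) with arbitrary $\varepsilon$ shows that $\E|\mathcal M^\circ|^2\to0$. Thus $\mathcal M(\bar\omega)\to k^{-1}(\Tr\bar\omega)I$ in probability, and (\ref{M}) proves (ii).

If $W^2\le CG_d(L)$ along a subsequence, then (\ref{MW}) with $\varepsilon=1/4$ gives $\E|\mathcal M^\circ|^2\le n-c$ along it. Take $\zeta=\omega=s\tau$, where $s>0$ and $\tau$ is real, diagonal and traceless, with $|\tau|=1$. The law of $\mathcal M^\circ$ is invariant under left and right multiplication by the matrices of the adjoint representation. By Schur orthogonality,
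\[
\E e^{\Tr\zeta\mathcal M(\bar\omega)}=1+\frac{s^4}{2n^2}\E|\mathcal M^\circ|^2+O(s^6).
\]
The integral in (\ref{lim1}) has the same expansion with $\E|\mathcal M^\circ|^2$ replaced by $n$. So (\ref{lim2}) fails for a small fixed $s$, and (i) is proved.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{l:lattice}]
The Poincar\'e inequalities on the blocks give $\|(1-P)f\|_p\le C\ell\|\nabla f\|_p$ for $p=1,2$, where $\nabla$ is the lattice gradient and $C$ depends only on $d$. For $p=2$ this means $1-P\le CM^{-2}A$. The first two bounds in (\ref{B}) follow if $M$ is large.

For the third bound, write $B=(A+\kappa)(1-R(1-P))$, where
\[
R=\kappa(A+\kappa)^{-1}=\int_0^\infty\kappa e^{-\kappa s}e^{sW^2\Delta}ds
\]
is a symmetric stochastic matrix. The heat kernel on $\mathbb Z$ is unimodal with maximum at most $Cs^{-1/2}$, so the $\ell^1$ norm of its gradient is at most $Cs^{-1/2}$. Taking products and periodizing, we get $\|\nabla e^{s\Delta}\delta_x\|_1\le Cs^{-1/2}$ on $\Lambda$. Therefore
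\[
\|R(1-P)\|_{\ell^\infty\to\ell^\infty}=\max_x\|(1-P)R\delta_x\|_1\le C\ell\sqrt\kappa/W\le C\sqrt\kappa/M\le1/2.
\]
A Neumann series now gives $\|B^{-1}\|_{\ell^\infty\to\ell^\infty}\le2/\kappa$.

Finally, $\ell^{-d}\le C(W^{-d}+N^{-1})=o(1/\log N)$ by (\ref{hyp}). If $\ell=L$, we take a single block and $f_b=0$. Otherwise $\ell\ge cW$, and we use
\[
\la f_b,A^{-1}f_b\ra=\frac1N\sum_{p\ne0}\frac{|\hat f_b(p)|^2}{A(p)},\qquad|\hat f_b(p)|\le1,\qquad\frac1N\sum_p|\hat f_b(p)|^2\le\ell^{-d}.
\]
For $d\le2$ the first sum is at most $g\le CG_d(L)/W^2$. For $d\ge3$ we split it at $|p|=1/\ell$ and obtain the bound $CW^{-2}\ell^{2-d}\le CW^{-d}$. In both cases it is $o(1/\log N)$ by (\ref{hyp}).
\end{proof}

\end{document}
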